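\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\muMALLi}{\ensuremath{\mu\mathsf{MALL}^\infty}}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\wW}{\mathsf{W}}
\newcommand{\wA}{\mathsf{A}}
\newcommand{\wC}{\mathsf{C}}
\newcommand{\xl}{\mathtt{l}}
\newcommand{\xr}{\mathtt{r}}
\newcommand{\xin}{\mathtt{i}}
\newcommand{\B}{\mathcal{B}}
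\newcommand{\eps}{\varepsilon}
\newcommand{\defname}[1]{\textbf{\emph{#1}}}
\renewcommand{\phi}{\varphi}

\title{Cut elimination for bouncing threads,\\ by a token and a parity game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baelde, Doumane, Kuperberg and Saurin showed that fair cut reduction turns every
infinitary proof of multiplicative additive linear logic with fixed points, valid
in the sense of bouncing threads, into a valid cut-free proof. We give a short
proof of this theorem, axioms and additives included. Running a token backwards
shows that a thread follows the links of the multicut. One parity game on these
links then yields both productivity and validity.
\end{abstract}

\section{Introduction}

Non-wellfounded proofs express induction and coinduction by unfolding fixed
points forever. A global condition separates the proofs from the unsound
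derivations: each infinite branch must be supported by a thread dominated by a
greatest fixed point. Cut elimination becomes an infinite process, about which two things have
to be shown. It must be \emph{productive}, that is, converge to a cut-free
derivation, and this limit must again be \emph{valid}.

Fortier and Santocanale~\cite{FS13} obtained such a result for the additive
connectives, by pushing a multicut upwards from the root. Baelde, Doumane and
Saurin~\cite{BDS16} extended it to \muMALLi{}, which also has the
multiplicatives. In both cases threads climb straight along their branch. Baelde,
Doumane, Kuperberg and Saurin~\cite{BDKS} then allowed threads to bounce on axioms
and cuts, which admits more proofs, and showed that cut elimination still holds.
This is the theorem we reprove. We know of no other argument for it than theirs.
The recent reducibility proofs of Curzi and Leigh~\cite{CL26} concern straight
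threads, in a calculus without an axiom rule.

The proof in~\cite{BDKS} collects the sequents visited by the multicut into a
trace, and shows by computing residuals of threads that a validating thread stays
inside it. It closes the trace in an auxiliary truncated proof system, after
checking that the truncation is coherent across axioms. Soundness of that system
gives productivity. Validity needs a second truncation and a derivation dual to a
branch of the limit. Finally, the argument is adapted to the additives, through a
restricted soundness theorem.

Our proof looks only at the \emph{links} of the multicut, which join a formula to
its dual or to the conclusion. It rests on two observations.
\begin{itemize}
\item Each link is realized in the original proof by a run of a reversible token
machine. Between two visible steps, a thread is a run of the same machine. Two
runs that end in the same state coincide when read backwards. So a thread moves
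from link to link, and we never have to ask where its hidden parts go.
\item The links are the positions of a parity game, which makes each of them true
or false. We can follow a branch whose links are all false. The thread validating
this branch cannot stay on links between premisses, or it would defeat a winning
strategy. Hence it reaches the conclusion, and is written into the output.
\end{itemize}

Several ingredients are borrowed. Representing cut links by paths is the idea of
the Geometry of Interaction~\cite{Gir89}, and reversible token machines are
studied by Danos and Regnier~\cite{DR99}. Our machine is the pushdown automaton
that~\cite{BDKS} uses, together with its determinism, to study decidability.
Following a false branch is the classical soundness argument for the
$\mu$-calculus~\cite{NW96}. It enters cut elimination in~\cite{BDS16,BDKS} through
a boolean semantics, and our \emph{waiting ends} take over the role of their
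truncations. The idea that the validating thread should come from the conclusion
is close to the external progressivity of Afshari and Leigh, as developed
in~\cite{CL26}.

\medskip
\emph{Summary of the contributions.}
We prove productivity and validity by a single argument, for all connectives at
once, with no auxiliary proof system, no soundness theorem and no rewriting of
threads. We also prove that the sequents visited by a multicut lie in a persistent
slice, a fact which the arXiv version of~\cite{BDKS} uses without proof. No lemma
of~\cite{BDS16,BDKS} is assumed. Besides K\"onig's lemma and standard facts on the
syntax of fixed points, we use only the positional determinacy of parity games,
whose short proof is recalled in the appendix.

\medskip
\emph{Organization of the contributions.}
Sections~\ref{sec:pre}, \ref{sec:process} and~\ref{sec:valid} set up pre-proofs,
cut reduction and validity. The whole proof of the theorem is in
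Section~\ref{sec:main}.

\section{The pre-proofs of \muMALLi}\label{sec:pre}

\begin{definition}
\defname{Formulas} are the closed expressions of the grammar
\[
\phi,\psi ::= p \mid p^\bot \mid \one \mid \bot \mid \top \mid \zero \mid
\phi\otimes\psi \mid \phi\parr\psi \mid \phi\with\psi \mid \phi\oplus\psi \mid
X \mid \nu X.\phi \mid \mu X.\phi .
\]
Negation $\phi^\bot$ fixes variables and exchanges $p$ with $p^\bot$, $\one$ with
$\bot$, $\top$ with $\zero$, $\otimes$ with $\parr$, $\with$ with $\oplus$, and
$\nu$ with $\mu$. A \defname{pre-proof} is a possibly infinite tree built with the
following rules, where $\eta\in\{\mu,\nu\}$. All but the first two are
\defname{logical}.
\begin{gather*}
\frac{}{\vdash\phi,\phi^\bot}\,\mathsf{Ax}\qquad
\frac{\vdash\Gamma,\phi\quad\vdash\phi^\bot,\Delta}{\vdash\Gamma,\Delta}\,\mathsf{Cut}\qquad
\frac{}{\vdash\one}\qquad
\frac{\vdash\Gamma}{\vdash\bot,\Gamma}\qquad
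\frac{}{\vdash\top,\Gamma}\qquad
\frac{\vdash\phi[\eta X.\phi/X],\Gamma}{\vdash\eta X.\phi,\Gamma}\\[6pt]
\frac{\vdash\phi,\Gamma\quad\vdash\psi,\Delta}{\vdash\phi\otimes\psi,\Gamma,\Delta}\qquad
\frac{\vdash\phi,\psi,\Gamma}{\vdash\phi\parr\psi,\Gamma}\qquad
\frac{\vdash\phi,\Gamma\quad\vdash\psi,\Gamma}{\vdash\phi\with\psi,\Gamma}\qquad
\frac{\vdash\phi_i,\Gamma}{\vdash\phi_1\oplus\phi_2,\Gamma}
\end{gather*}
\end{definition}

A \defname{node} of a pre-proof carries a sequent and the rule that concludes it.
An \defname{occurrence} is a member of the sequent at a given node, so occurrences
at different nodes are distinct. A logical node has one \defname{principal}
occurrence. An occurrence in a premiss is of exactly one of three kinds: a
\defname{copy} of a context occurrence of the conclusion; a cut occurrence; or a
\defname{sub-occurrence} $b.x$ of the principal occurrence $b$, where
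$x\in\{\xl,\xr,\xin\}$ indicates the left argument, the right argument or the
unfolding. This is the information that~\cite{BDKS} stores in addresses.

A \defname{descent} is an infinite sequence of formulas, each of which is an
argument of the main binary connective of the previous one, or its unfolding. We
use two standard facts~\cite{Dou17}. Only finitely many formulas can be reached in
this way from a given formula. The formulas occurring infinitely often in a descent
have a minimum for the subformula order, and it is a fixed point formula. The
descent is \defname{valid} if this minimum is a $\nu$-formula. Thus exactly one of
a descent and its negation is valid.

\section{The cut elimination process}\label{sec:process}

Fix a pre-proof $\pi$. The premisses of the multicuts that arise in reducing $\pi$
are always nodes of $\pi$, and we describe the process in these terms.

\subsection{The multicut rule}

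\begin{definition}
A \defname{configuration} is a finite set of nodes of $\pi$, whose occurrences are
called \defname{ends}. Each end has a \defname{partner}, which is either the symbol
$*$ or an end with the dual formula. Partnership between ends is symmetric, and
the multigraph on the nodes with one edge for each pair of partner ends must be a
forest. A \defname{multicut} is a connected configuration. Its conclusion consists
of the ends with partner $*$.

A \defname{link} is an ordered pair $e=(a,b)$ of partners, one of which may be $*$.
It has \defname{tail} $a$, \defname{head} $b$ and \defname{reverse} $\bar e=(b,a)$.
Its formula is that of $b$, or the negation of that of $a$ if $b=*$.
\end{definition}

In the notation of~\cite{BDKS}, partnership between ends is the relation
$\perp\!\!\!\perp$, and the ends with partner $*$ form the image of $\iota$. The
initial configuration $K_0$ is the root of $\pi$, all its ends having partner $*$.

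\subsection{Reduction rules and strategy}

\begin{definition}
A \defname{step} \defname{consumes} one or two nodes of a configuration: it removes
them and inserts their premisses, except that only one premiss of a $\with$ rule is
inserted. Copies replace their originals in the links. There are four kinds of
step.
\begin{itemize}
\item \emph{Merge.} Consume a cut. Its two cut occurrences become partners.
\item \emph{Axiom.} Consume an axiom with ends $b,c$. The links $(a,b)$ and $(c,d)$
fuse into $(a,d)$.
\item \emph{Principal.} Consume two nodes whose principal occurrences $a,b$ are
partners. For $\with$ against $\oplus$, insert the premiss of the $\with$ on the
side chosen by the $\oplus$ rule.
\item \emph{External.} Consume a node whose principal occurrence $b$ has partner
$a=*$. For $\with$, insert either premiss. For $\top$, replace the ends of the node
by $*$ in all links.
\end{itemize}
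In the last two cases the link $(a,b)$ is \defname{fired}. It is replaced by its
\defname{children} $(a.x,b.x)$, one for each inserted sub-occurrence $b.x$, with
the convention $*.x=*$. Reverse links are treated symmetrically, and pairs $(*,*)$
are discarded. Every link that is neither fired nor discarded becomes one link of
the new configuration, its \defname{residual}. A node or pair of nodes that a step
can consume is a \defname{redex}.
\end{definition}

Steps preserve acyclicity. In particular, a principal step on $\otimes$ and $\parr$
splits one vertex into two, each joined to the premiss of the $\parr$. Along a
sequence of steps we regard links of different configurations as distinct. We say
that $e$ \defname{leads to} $e'$ if $e'$ is obtained from $e$ by taking residuals
zero or more times.

\begin{lemma}\label{lem:redex}
Every nonempty configuration has a redex.
\end{lemma}
\begin{proof}
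Otherwise every node is logical, and its principal occurrence lies on an edge. A
forest has fewer edges than vertices, so two nodes select the same edge. They form
a redex.
\end{proof}

The reduction rules of~\cite{BDS16,BDKS} are these steps, applied to multicuts. The
first three kinds are \emph{internal}: they replace a multicut by another with the
same conclusion, except that a multicut reduced to a single axiom is output as that
axiom. An external step writes its rule in the output and leaves one multicut above
each premiss of that rule. These are the two components for $\otimes$, the two
possible results for $\with$, and none for $\one$ and $\top$. The links with tail
$*$ correspond to the occurrences in the conclusion of the multicut. Taking
residuals or children of such links amounts to following copies or sub-occurrences
in the output.

A \defname{reduction sequence} starts from $M_0=K_0$ and reduces one multicut at a
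time. It is \defname{fair} if each redex is eventually fired or erased. When a
$\with$ step duplicates a redex this applies to both copies, as
in~\cite[Def.~6]{BS26}.

Choosing one of the resulting multicuts at each reduction gives a \defname{path}
$M_0,M_1,\dots$, whose external steps write a branch of the output. An infinite
path is \defname{fair} if no redex belongs to $M_j$ for all large $j$. In a fair
reduction sequence every infinite path is fair, and by Lemma~\ref{lem:redex} every
multicut is eventually reduced.

At an external $\otimes$ step, the component that the path does not follow is
\defname{abandoned}. We write $K_j$ for $M_j$ together with the components
abandoned so far. For an infinite path, $K_0,K_1,\dots$ is then a sequence of
steps. It discards no link and contains no external step on $\one$ or $\top$, since
this would end the path.

\section{Bouncing threads and pre-proof validity}\label{sec:valid}

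\subsection{Threads}

A \defname{pre-thread} is a sequence of consecutive moves between directed
occurrences $a\up$ and $a\dn$. The moves and their \defname{weights} are:
\[
\begin{array}{lll}
a\up\xrightarrow{\wW}a'^{\uparrow} & a'^{\downarrow}\xrightarrow{\wW}a\dn &
  \text{if $a'$ is a copy of $a$;}\\
b\up\xrightarrow{x}(b.x)\up\quad & (b.x)\dn\xrightarrow{\bar x}b\dn\quad &
  \text{if $b.x$ is a sub-occurrence of $b$;}\\
a\up\xrightarrow{\wA}b\dn & & \text{if $a,b$ are the two occurrences of an axiom;}\\
a\dn\xrightarrow{\wC}b\up & & \text{if $a,b$ are the two cut occurrences of a cut.}
\end{array}
\]
Let $\B$ be the set of words generated by
$\B ::= \wC \mid \B\,\wW^*\wA\,\wW^*\B \mid \bar x\,\wW^*\B\,\wW^*x$.

\begin{definition}
A \defname{thread} is a pre-thread made of \defname{visible} pieces, with weights
over $\{\xl,\xr,\xin,\wW\}$, and \defname{hidden} pieces, with weights in
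$\wA\wW^*\B$. Its \defname{visible steps} are the moves $b\up\to(b.x)\up$ in its
visible pieces. It is \defname{valid} if it has infinitely many visible steps, and
the formulas from which they start form a valid descent. It \defname{validates} an
infinite branch if it is valid and both endpoints of each visible step lie on that
branch.
\end{definition}

\subsection{Pre-proof validity}

\begin{definition}
A \defname{slice} of $\pi$ is a subtree obtained by keeping exactly one premiss of
each $\with$ rule. A \defname{mismatch} in a slice is a pre-thread of the slice from
$b\dn$ to $a\up$, with weight in $\wW^*\B\wW^*$, where $b$ is principal in a $\with$
rule, $a$ is principal in a $\oplus$ rule, and the two rules keep different sides. A
slice without mismatch is \defname{persistent}. The pre-proof $\pi$ is a
\defname{proof} if, in every persistent slice, every infinite branch is validated
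by a thread of the slice.
\end{definition}

\begin{remark}
Two details are settled here in the more permissive way. We do not require the
$\wW$ moves of visible pieces to stay on the branch, since they must leave it to
reach an axiom. We also allow a mismatch to begin and end with $\wW$ moves. Every
proof in the sense of~\cite{BDKS} is therefore a proof in our sense. The cut-free
proofs that we produce are validated by threads without hidden pieces, so they are
valid under either reading.
\end{remark}

\subsection{Threads as runs of a token}

Fix a slice. A \defname{state} is a directed occurrence together with a stack
$u\in\{\xl,\xr,\xin\}^*$. A move of weight $\bar x$ pushes $x$. A move of weight $x$
requires $x$ on top of the stack, and pops it. The other moves leave the stack
alone. A \defname{run} is a finite sequence of states joined by moves. The following
properties are read off the list of moves.
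\begin{itemize}
\item A state has at most one successor, because in a slice an occurrence has at
most one copy. Reading a run backwards and flipping its arrows gives a run. So a
state also has at most one predecessor.
\item Adding a letter at the bottom of every stack of a run gives a run.
\item If $b$ is principal, then $(b\up,\eps)$ has no successor and $(b\dn,\eps)$ has
no predecessor.
\item Call \defname{exits} the states $(c\dn,u)$ with $c$ at the root and
$(c\up,u)$ with $c$ in a $\top$ node. Call \defname{entries} the same states with
the arrow flipped. Exits have no successor and entries have no predecessor.
\end{itemize}
By induction on the grammar, a pre-thread with weight in $\B$ is a run from some
$(a\dn,\eps)$ to some $(b\up,\eps)$. This gives all that we need to know about
$\B$.

\begin{lemma}\label{lem:runs}
A mismatch from $b\dn$ to $a\up$ is a run from $(b\dn,\eps)$ to $(a\up,\eps)$. If a
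visible step of a thread ends at $c\up$ and the next one starts at $b\up$, then
there is a run from $(c\up,\eps)$ to $(b\up,\eps)$.\qed
\end{lemma}

\section{Cut elimination theorem for \muMALLi}\label{sec:main}

\begin{theorem}[\cite{BDKS}]\label{thm:main}
Every fair reduction sequence from a \muMALLi{} proof converges to a cut-free
\muMALLi{} proof.
\end{theorem}

The theorem will follow from a statement about a single path.

\begin{proposition}\label{prop:path}
If $\pi$ is a proof, then every infinite fair path has infinitely many external
steps, and the branch they write is validated by a thread without hidden pieces.
\end{proposition}

\subsection{Links are runs}

Consider any sequence of steps from $K_0$, and a slice $S$ containing all the nodes
it meets. For an end $c$, let $e_c$ be the link with head $c$ in the first
configuration where $c$ appears.

\begin{lemma}\label{lem:history}
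Each link $e=(a,b)$ has a run $\rho(e)$ in $S$ such that:
\begin{enumerate}
\item it starts at $(a\dn,\eps)$, or at an entry if $a=*$, and it ends at
$(b\up,\eps)$, or at an exit if $b=*$;
\item whenever it visits a state $(c\up,\eps)$, the occurrence $c$ is an end of some
configuration and $e_c$ leads to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the number of steps. A link of $K_0$ gets a run with one state, and
a link created by a merge gets a single $\wC$ move. A residual inherits the run of
its link, extended by a $\wW$ move at each end that was replaced by a copy. (If an
end was replaced by $*$ in a $\top$ step, the run already starts at an entry or ends
at an exit there.) When $(a,b)$ and $(c,d)$ fuse, we join their runs by the move
$(b\up,\eps)\to(c\dn,\eps)$, and both links lead to $(a,d)$. For a child
$(a.x,b.x)$ of $e$, add $x$ at the bottom of every stack of $\rho(e)$. Then prepend
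the move $((a.x)\dn,\eps)\to(a\dn,x)$ unless $a=*$, and append the move
$(b\up,x)\to((b.x)\up,\eps)$ unless $b=*$.

In each case, a state $(c\up,\eps)$ of the new run either comes from the run of a
link that leads to the new link, or is the last state, with $c$ a new end. In the
latter case the new link is $e_c$ itself.
\end{proof}

\begin{corollary}\label{cor:track}
Let $e$ be a fired link with head $b\neq *$. If $S$ has a run from $(c\up,\eps)$ to
$(b\up,\eps)$, then $e_c$ leads to $e$.
\end{corollary}
\begin{proof}
The tail of $e$ is $*$ or principal, so the first state of $\rho(e)$ has no
predecessor. As predecessors are unique, every run ending at $(b\up,\eps)$ is a
suffix of $\rho(e)$. Hence $\rho(e)$ visits $(c\up,\eps)$.
\end{proof}

\begin{example}
Let $T=\nu X.X$. Derive $\vdash T$ by a cut between $\vdash T,T^\bot$, obtained by a
$\mu$ rule from an axiom, and $\vdash T$, obtained by two $\nu$ rules from the whole
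derivation again. After a merge, a principal step and an axiom step, the link with
tail $*$ has the second $\nu$ rule at its head. Its run has weight
$\wW\wW\wA\,\bar\xin\,\wC\,\xin$, and it is exactly the part of the validating
thread that precedes the first visible step.
\end{example}

\subsection{A path lies in a persistent slice}

\begin{lemma}\label{lem:slice}
For every infinite path, some persistent slice contains the nodes of all the $K_j$.
\end{lemma}
\begin{proof}
Cut $\pi$ off at height $n$, closing each node of height $n$ by a dummy rule. We
treat such a node like a $\top$ node that may be consumed at any time. The steps
from $K_0$ to $K_n$ consume only nodes of height less than $n$, so they are steps in
this finite tree. Continue them arbitrarily, in all components. By
Lemma~\ref{lem:redex} and finiteness we reach the empty configuration. The nodes
met on the way form a slice $S_n$ of the finite tree.

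This slice has no mismatch. Indeed, let $b$ be principal in one of its $\with$
rules, and let $e$ be the fired link with tail $b$. The run $\rho(e)$ starts at
$(b\dn,\eps)$. It ends at an exit, or at $(a\up,\eps)$ with $a$ principal in a
$\oplus$ rule that keeps the same side. In both cases it cannot be extended. A
mismatch from $b\dn$ would be a second run from $(b\dn,\eps)$ that cannot be
extended, contradicting the uniqueness of successors.

By K\"onig's lemma there is a slice $S$ of $\pi$ which, up to any given height,
agrees with infinitely many $S_n$. It contains the nodes of $K_j$, because $S_n$
does for $n\geq j$. It is persistent, because a mismatch is finite and would appear
in some $S_n$.
\end{proof}

\subsection{A game on links}

A \defname{parity game} is played by Prover and Refuter on a directed graph of any
size. Each position is either terminal, with a designated winner, or belongs to a
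player, who picks one of its successors (there must be at least one). Positions have
priorities in $\mathbb N$, and only finitely many priorities are reachable from any
one position. Prover wins an infinite play if the least priority seen infinitely
often is even, and Refuter wins it otherwise. A strategy is \defname{positional} if
its choices depend only on the current position.

\begin{theorem}[\cite{EJ91,Zie98}; see the appendix]\label{thm:parity}
In a parity game, every position is won by one of the players, and each player has
a single positional strategy that wins from all the positions that this player
wins.
\end{theorem}

Fix an infinite fair path. We call \defname{waiting}:
\begin{itemize}
\item the symbol $*$;
\item the principal occurrence of each node that belongs to $M_j$ for all large $j$
(by fairness, such a node is logical);
\item in each abandoned component, viewed as a tree rooted at the abandoned premiss
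of the $\otimes$, the end by which each non-root node is attached towards that root.
\end{itemize}
A node with a waiting end is never consumed. So a waiting head or tail of a link
remains the head or tail of its residual. Moreover, \emph{no link has both head and
tail waiting}. Such a link would stay forever, either in an abandoned component,
where the definition excludes it, or in the multicuts $M_j$, where it would give a
redex that contradicts fairness.

\begin{definition}
The positions of the game are the links of all the $K_j$. A link $e$ is terminal in
two cases.
\begin{enumerate}
\item[(T1)] It leads to a link with a waiting head or a waiting tail. Prover wins if
it is the head, and Refuter wins if it is the tail.
\item[(T2)] Case (T1) does not apply, and $e$ leads to no link that has children.
Prover wins if the outermost symbol of its formula is $\one$, $\top$, $\otimes$,
$\with$, $\nu$ or a positive atom $p$, and Refuter wins otherwise.
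\end{enumerate}
From any other link, the play moves to a child if the link is fired, and to the
residual if not. There is a choice only at a fired $\otimes$, where Refuter chooses,
and at a fired $\parr$, where Prover chooses. A link with formula $\phi$ has
priority $2|\phi|$ if $\phi$ is a $\nu$-formula and $2|\phi|+1$ otherwise, where
$|\phi|$ is the size of $\phi$.
\end{definition}

Every nonterminal link leads to a fired link. So an infinite play meets infinitely
many fired links, and their formulas form a descent. The minimal formula of this
descent is the shortest one that recurs. Hence Prover wins the play exactly when the
descent is valid.

Call a link \defname{true} if Prover wins from it, and \defname{false} if Refuter
does. Fix a positional strategy $\sigma$ for Refuter that wins from all false links.

\begin{lemma}\label{lem:values}
A link has the same truth value as its residual. Exactly one of $e$ and $\bar e$ is
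false. Links with tail $*$ are false, and links with a waiting head are true.
\end{lemma}
\begin{proof}
A link and its residual are either both terminal, with the same winner, or joined by
a forced move. Reversal commutes with residuals and children, exchanges heads with
tails, and negates formulas. It thus exchanges the roles of the two players and the
winner of every play, which gives the second claim. The last claim is (T1).
\end{proof}

\subsection{The false branch}

\begin{lemma}\label{lem:branch}
There is an infinite branch $\beta$ of $\pi$, all of whose nodes are consumed along
the path, such that:
\begin{enumerate}
\item every link with its head on $\beta$ is false;
\item when a principal step consumes a $\otimes$ node of $\beta$, the branch continues
to the head of the child chosen by $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose nodes $s_j\in M_j$ such that all links of $K_j$ with head in $s_j$ are
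false. In particular $s_j$ has no waiting end. The root $s_0$ qualifies, because
those links have tail $*$.

If the step from $K_j$ to $K_{j+1}$ does not consume $s_j$, put $s_{j+1}=s_j$. Its
links remain false, and it is not abandoned, as it has no waiting end. If the step
consumes $s_j$, we take for $s_{j+1}$ one of its inserted premisses. Links whose
heads are copies are residuals, hence false, so only the other ends need checking.
\begin{itemize}
\item \emph{Merge.} One of the two new links is false. Take the premiss containing
its head.
\item \emph{Axiom.} This case cannot occur. The two links with head in $s_j$ are
false, but their residuals are reverses of each other.
\item \emph{Principal.} The fired link $e$ with head in $s_j$ is false, and neither
of its ends is waiting. By (T2) its formula is not $\one$. If it is $\bot$, take the
premiss. Otherwise $e$ is not terminal. For $\otimes$, the child chosen by $\sigma$
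is false, and we take the premiss containing its head. In the remaining cases one
premiss is inserted, and all children of $e$ are false, since Refuter has no choice
to make.
\item \emph{External.} Take the premiss that lies in $M_{j+1}$. The new links with
head in it have tail $*$.
\end{itemize}
If $s_j$ were eventually constant, its principal occurrence would be waiting. So the
$s_j$ run through an infinite branch $\beta$, and each of them is eventually
consumed.
\end{proof}

\subsection{Proof of cut elimination}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Take $S$ from Lemma~\ref{lem:slice} and $\beta$ from Lemma~\ref{lem:branch}. Then
$\beta$ is an infinite branch of the persistent slice $S$, so a thread of $S$
validates it. Let $b_k\up\to(b_k.x_k)\up$, for $k\in\mathbb N$, be the visible steps
of this thread. The node of $b_k$ lies on $\beta$, so it is consumed, and this fires
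a link $f_k$ with head $b_k$. The occurrence $b_k.x_k$ also lies on $\beta$, so
$e_{b_k.x_k}$ is a child of $f_k$. By Lemma~\ref{lem:runs} and
Corollary~\ref{cor:track}, this child leads to $f_{k+1}$. We obtain a chain
\[
f_0 \xrightarrow{\ \text{child}\ } \cdot \xrightarrow{\ \text{residuals}\ }
f_1 \xrightarrow{\ \text{child}\ } \cdot \xrightarrow{\ \text{residuals}\ }
f_2 \xrightarrow{\ \text{child}\ } \cdots
\]
in which the formulas of the $f_k$ form a valid descent.

Suppose that no $f_k$ has tail $*$. Then each $f_k$ is fired by a principal step, so
neither of its ends is waiting, and it has children. No link of the chain is
therefore terminal, and the chain is an infinite play won by Prover. But by
Lemma~\ref{lem:branch} it starts from a false link and follows $\sigma$, a
contradiction.

So some $f_k$ has tail $*$, and then so do all later links of the chain. These links
are in the multicuts $M_j$, since nothing is fired in an abandoned component. Thus
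$f_k,f_{k+1},\dots$ are fired by external steps of the path. In the output, the chain
follows copies and sub-occurrences up the branch written by the path. It is a thread
without hidden pieces, and its descent is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The multicuts of a fair reduction sequence form a finitely branching tree, in which
each multicut is followed by those it reduces to. The height of a multicut in the
output is the number of external steps on the path to it. By
Proposition~\ref{prop:path} and K\"onig's lemma, only finitely many multicuts have
height at most $h$, and each of them is eventually reduced. From then on the
derivation is cut-free up to height $h$ and no longer changes there. Hence the
sequence converges to a cut-free pre-proof.

Every infinite branch of this limit is written by an infinite fair path. By
Proposition~\ref{prop:path} it is validated by a thread that stays on it, and
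therefore lies in every slice containing it. The limit is a proof.
\end{proof}

\begin{remark}
As in~\cite{BDKS}, we started from a unary multicut at the root. One may also start
from arbitrary multicuts on disjoint subtrees, with every cut above one of them. Let
$\pi$ be the proof obtained by reading each multicut as a finite tree of cuts. Each
of these multicuts is reached from $K_0$ by finitely many external steps and merges.
A branch that avoids them all is written by a path of external steps, which is fair.
So Proposition~\ref{prop:path} covers every path, and the last proof applies
unchanged.
\end{remark}

\section{Conclusion}

Each feature of the bouncing criterion is handled in one place. Hidden pieces
disappear in Corollary~\ref{cor:track}, and the persistent slice is supplied by
Lemma~\ref{lem:slice}. Axioms give two links the same residual, so that several
threads may reach the same $\otimes$ with different pasts while $\beta$ can make only
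one choice. This is why $\sigma$ has to be positional. The validity of $\pi$ is used
once for each path, on the branch $\beta$.

Like the original proof, ours gives no bound on the number of internal steps between
two outputs. It also uses that all visible steps of the thread lie on $\beta$, in
order to know that the play follows $\sigma$. It therefore leaves open the criterion
proposed in~\cite{BDKS}, in which the visible part need only meet the branch
infinitely often.

\appendix
\section{Appendix: positional determinacy}

Theorem~\ref{thm:parity} is usually stated with finitely many priorities in the whole
game. The classical argument (see~\cite{Zie98}) also gives the form used above, and
we recall it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Replace each terminal position by a loop of priority $0$ or $1$, according to its
winner. Well-order the positional strategies of a player. At each position from which
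one of them wins, let the player follow the first that does. Along a play from such a
position the index of this strategy never increases, so it stabilizes and the play is
won. It thus suffices to show that from each position some player wins positionally.
Restricting to the reachable positions, we may assume that there are finitely many
priorities, and we argue by induction on their number. The empty game is trivial.

Let $m$ be the least priority, $P$ the player favoured by its parity, and $O$ the
other player. Let $W$ be the set of positions from which $O$ wins positionally, and
$U$ its complement. From $U$, player $O$ has no move into $W$, and $P$ can always stay
in $U$. Let $A\subseteq U$ be the set of positions from which $P$ can force a visit to
priority $m$ within $U$. This can be done positionally, by decreasing the rank in the
inductive definition of $A$. From $U\setminus A$, player $P$ has no move into $A$, and
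$O$ can always avoid $A$. So $U\setminus A$ is a game with fewer priorities. A
positional win for $O$ in it would give one in the whole game, because $P$ can leave
it only for $W$. By induction, $P$ has a positional strategy winning everywhere in
$U\setminus A$.

Let $P$ use this strategy on $U\setminus A$, head for priority $m$ on $A$, and move
anywhere in $U$ from a position of priority $m$. A play from $U$ then either
eventually stays in $U\setminus A$, or sees $m$ infinitely often. In both cases $P$
wins.
\end{proof}

\end{document}
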